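\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inrad}{\operatorname{inradius}}

\begin{document}

\title[]{Locating maxima of solutions of Schr\"odinger's equation\\ by taking a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation, location of maxima, mean value inequality, inradius.}
\subjclass[2020]{35B38, 35J05, 31A05}

\begin{abstract}
Rachh \& Steinerberger showed that if $u$ vanishes on the boundary of a simply connected domain $\Omega \subset \mathbb{R}^2$ and $|u|$ is maximal at $x_0 \in \Omega$, then
$$ \dist(x_0, \partial \Omega) \geq c \left\| \frac{\Delta u}{u} \right\|^{-1/2}_{L^{\infty}(\Omega)}$$
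for a universal $c>0$. We give a short proof that uses only a branch of $\sqrt{z}$ and the mean value inequality for subharmonic functions. It needs neither Brownian motion nor harmonic measure, and it gives an explicit constant. Without the square root, the same argument proves their Lieb-type theorem in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction} This note gives an elementary proof of the main result of Rachh \& Steinerberger \cite{rs}. That result concerns nonzero solutions of
\begin{align*}
-\Delta u &= Vu \quad \mbox{in}~\Omega \\
u &= 0 \qquad \mbox{on}~\partial\Omega
\end{align*}
on a simply connected planar domain, and it places their extrema at distance $\gtrsim \|V\|_{L^\infty}^{-1/2}$ from the boundary.

\begin{theorem}[Rachh \& Steinerberger]
Let $\Omega \subsetneq \mathbb{R}^2$ be a simply connected domain and let $u:\overline{\Omega} \rightarrow \mathbb{R}$ be continuous and vanish on $\partial \Omega$. If $|u|$ attains its maximum at $x_0 \in \Omega$, then
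$$ \dist(x_0, \partial \Omega) \geq c \left\| \frac{\Delta u}{u} \right\|^{-1/2}_{L^{\infty}(\Omega)}, \qquad \mbox{where one can take} \quad c = \frac{1}{12}.$$
\end{theorem}

As in \cite{rs}, there is nothing to prove if the norm is infinite or undefined. The domain may be unbounded, its boundary need not be smooth, and $\Delta u$ may be taken in the sense of distributions. The proof applies unchanged when $x_0$ is a positive global maximum or a negative global minimum of $u$. Better constants are obtained in \S 3.1, and boundary values in the sense of $H^1_0$ are treated in \S 3.2.

\subsection{Related results} Makai \cite{makai} and Hayman \cite{hayman} answered a question of P\'olya \& Szeg\H{o} by proving that $\inrad(\Omega) \gtrsim \lambda_1(\Omega)^{-1/2}$ for simply connected planar domains. Applied to the ground state, Theorem 1 also says where such a disk can be centered.

\begin{corollary}[\cite{rs}]
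Every maximum point of the positive first Dirichlet eigenfunction of a bounded, simply connected $\Omega \subset \mathbb{R}^2$ is the center of a disk of radius $c\, \lambda_1(\Omega)^{-1/2}$ contained in $\Omega$.
\end{corollary}

We know of two earlier approaches. The proof in \cite{rs} combines the Feynman--Kac formula with a uniform lower bound on the probability that Brownian motion hits $\partial \Omega$. This bound is only sketched there; Biswas \cite{biswas} proved it using the Stroock--Varadhan support theorem and the construction of a loop around a boundary point. Before that, Nazarov, Polterovich \& Sodin (see Mangoubi \cite[\S 3]{mangoubi}) had obtained the analogous statement for nodal domains of eigenfunctions on surfaces. They use a quasiconformal reduction to harmonic functions, the Beurling--Nevanlinna estimate for harmonic measure, and Mori's distortion theorem.

Both approaches need a hitting estimate because the complement of $\Omega$ may be a slit, which has no area. We avoid this step by taking a square root at a boundary point, after which the complement fills at least half of every disk around that point. It then suffices to compare areas.

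The ingredients are classical. That $\sqrt{\Omega}$ and $-\sqrt{\Omega}$ are disjoint is Koebe's trick from the proof of the Riemann mapping theorem \cite[Chapter 6]{ahlfors}. The Lemma in \S 2 is a very simple instance of a growth lemma in the sense of Landis \cite{landis}. The usefulness of a volume condition on the complement is known from \cite{hayman} and \cite[Theorem 1.1]{biswas}, and Ancona \cite{ancona} used Koebe's one-quarter theorem to prove a Hardy inequality that implies the Makai--Hayman bound. Our contribution is the way these ingredients are combined, which we have not found in the literature.

\subsection{Higher dimensions} For $n \geq 3$, Lieb \cite{lieb} showed that an open set in $\mathbb{R}^n$ contains most of some ball of radius $\sim \lambda_1^{-1/2}$. Georgiev \& Mukherjee \cite{georg} centered this ball at the maximum of the eigenfunction, and \cite[Theorem 2]{rs} extends their result to bounded potentials. Our argument gives the following explicit form of that extension.

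\begin{theorem}
Let $\Omega \subset \mathbb{R}^n$ be open and let $u \not\equiv 0$ be continuous on $\overline{\Omega}$, vanish on $\partial \Omega$ and solve $-\Delta u = Vu$ with $V \in L^\infty(\Omega)$. If $|u|$ attains its maximum at $x_0$ and $\varepsilon>0$, then every ball $B$ centered at $x_0$ whose radius $r$ satisfies
$$ r^2 \|V\|_{L^{\infty}(\Omega)} \leq (2n+4)\varepsilon \qquad \mbox{has} \qquad |B \cap \Omega| \geq (1-\varepsilon)|B|.$$
\end{theorem}

For eigenfunctions, a bound of this order is also derived by optional stopping in \cite{mukherjee}. Capacity methods give a better dependence on $\varepsilon$ when $n \geq 3$ (see \cite{charron, georg}).

\section{Proofs}

Recall that a continuous function is subharmonic, meaning $\Delta g \geq 0$, if and only if it satisfies the mean value inequality on all sufficiently small balls around each point. It then satisfies that inequality on every ball in its domain. Both theorems come from the following consequence.

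\begin{lemma}
Let $B \subset \mathbb{R}^n$ be the open ball with center $p$ and radius $r$, let $A \geq 0$, and let $f:\overline{B} \rightarrow [0,1]$ be continuous with $f(p)=1$. If $\Delta f \geq -A$ on $B \cap \{f>0\}$, then
$$ \frac{|B \cap \{f=0\}|}{|B|} \leq \frac{A r^2}{2n+4}.$$
\end{lemma}

\begin{proof}
Let $q(x) = A|x-p|^2/(2n)$, so that $\Delta q = A$. Then $f+q$ is subharmonic where $f>0$. At a zero of $f$, it inherits the mean value inequality from $q$, because $f+q = q$ at that point and $f+q \geq q$ everywhere. Hence $f+q$ is subharmonic in $B$, and
\[ 1 = f(p)+q(p) \leq \frac{1}{|B|}\int_B (f+q) \leq 1 - \frac{|B \cap \{f=0\}|}{|B|} + \frac{Ar^2}{2n+4}. \qedhere \]
\end{proof}

\subsection{Proof of Theorem 1}
\begin{proof}
Write $\lambda = \|\Delta u/u\|_{L^\infty(\Omega)}$ and identify $\mathbb{R}^2$ with $\mathbb{C}$. Dividing by $u(x_0)$, we may assume that $u \leq 1 = u(x_0)$. Since $\lambda \dist(x_0,\partial\Omega)^2$ is invariant under similarities, we may also assume that $x_0 = 1$ and that $0$ is a nearest boundary point. We have to show that $\lambda \geq 1/144$.

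As $\Omega$ is simply connected and omits $0$, it carries a holomorphic branch of $\sqrt{z}$ with $\sqrt{1}=1$. Let $D$ be the image of this branch. For each $z \in \Omega$, exactly one of the two square roots of $z$ lies in $D$. Thus $\{w : w^2 \in \Omega\}$ is the \emph{disjoint} union of the open sets $D$ and $-D$. In particular, $w^2 \in \partial \Omega$ whenever $w \in \partial D$, and so
$$ f(w) = \begin{cases} \max\{u(w^2), 0\} \quad &\mbox{if}~w \in D \\ 0 &\mbox{otherwise} \end{cases}$$
is a continuous function from $\mathbb{C}$ to $[0,1]$ with $f(1)=1$.

Let $B = \{ |w-1| < 2\}$. Since $|w| < 3$ on $B$,
$$ \Delta f(w) = 4|w|^2 (\Delta u)(w^2) \geq -36 \lambda \qquad \mbox{on}~B \cap \{f>0\}.$$
Since $D$ and $-D$ are disjoint, $f$ vanishes on at least half of the unit disk. The unit disk makes up a quarter of $B$, so $f$ vanishes on at least an eighth of $B$. The Lemma, with $n=r=2$ and $A = 36\lambda$, gives $1/8 \leq 18\lambda$.
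\end{proof}

\begin{figure}[h!]
\begin{tikzpicture}[scale=0.8]
\draw [ultra thick] (-8.5,0) -- (-6,0);
\filldraw (-6,0) circle (0.06cm);
\filldraw (-5,0) circle (0.05cm);
\node at (-6,-0.35) {$0$};
\node at (-5,-0.35) {$1$};
\node at (-6.3,1.3) {$\Omega$};
\draw [thick, ->] (-3.8,0) -- (-2.2,0);
\node at (-3,0.4) {$\sqrt{z}$};
\fill [gray!35] (0,1) arc (90:270:1) -- cycle;
\draw [thick, dashed] (0,0) circle (1cm);
\draw [thick] (1,0) circle (2cm);
\draw [ultra thick] (0,-2.2) -- (0,2.2);
\filldraw (0,0) circle (0.06cm);
\filldraw (1,0) circle (0.05cm);
\node at (0.25,-0.3) {$0$};
\node at (1.25,-0.3) {$1$};
\node at (2.1,1) {$B$};
\node at (3.5,1.8) {$D$};
\end{tikzpicture}
\caption{A slit plane and its square root, the right half-plane. The function $f$ vanishes on the shaded eighth of $B$.}
\end{figure}

\subsection{Proof of Theorem 2}
\begin{proof}
Normalize so that $u \leq 1 = u(x_0)$, and let $f = \max\{u,0\}$, extended by $0$ outside $\Omega$. The Lemma applies with $p = x_0$ and $A = \|V\|_{L^\infty(\Omega)}$, and $f$ vanishes on $B \setminus \Omega$.
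\end{proof}

\section{Remarks and Comments}

Nothing in this section is needed for the proofs above.

\subsection{Bounds for the constant} We keep the notation and normalization of \S 2.1. Replacing the average over $B$ by a Poisson integral already gives $c = 1/2$. Indeed, $f + \lambda|w|^4/4$ is subharmonic in $\mathbb{C}$, by the argument in the Lemma with $q = \lambda |w|^4/4$. On a circle $|w| = R>1$, the nonnegative function $1-f$ has mean at least $1/2$, because $f(w)+f(-w) \leq 1$. The Poisson kernel of this circle at the point $1$ is at least $(R-1)/(R+1)$. Therefore
$$ 1 + \frac{\lambda}{4} \leq 1 - \frac{1}{2} \cdot \frac{R-1}{R+1} + \frac{\lambda R^4}{4},$$
and letting $R \downarrow 1$ yields $\lambda \geq 1/4$.

One can do better at the price of quoting the estimate that was used by Nazarov, Polterovich \& Sodin.

\begin{thm}[Beurling--Nevanlinna, see {\cite[\S 4.5]{ransford}}]
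Let $v \leq 0$ be subharmonic in the unit disk and suppose that $\inf_{|z|=r} v(z) \leq -1$ for all $0 \leq r<1$. Then
$$ v(z) \leq -\frac{2}{\pi} \arcsin \frac{1-|z|}{1+|z|} \qquad \mbox{for all}~|z|<1.$$
\end{thm}

\begin{proposition}
Theorem 1 holds with $c = \sqrt{2/\pi} = 0.797\dots$
\end{proposition}

\begin{proof}
Let $u_+ = \max\{u,0\}$, extended by $0$ outside $\Omega$, and fix $R>1$. By the argument in the Lemma,
$$ v(z) = u_+(Rz) - 1 - \frac{\lambda R^2}{4}\left(1-|z|^2\right)$$
is subharmonic, and it is nonpositive in the unit disk. Since $\Omega$ is simply connected and omits $0$, every circle centered at $0$ meets its complement. Hence $\inf_{|z|=r} v \leq -1$ for $0 \leq r<1$. Evaluating at $z = 1/R$, we get
$$ \frac{\lambda}{4}(R^2-1) \geq \frac{2}{\pi} \arcsin \frac{R-1}{R+1},$$
and letting $R \downarrow 1$ yields $\lambda \geq 2/\pi$.
\end{proof}

Exhausting $\Omega$ by smooth, bounded, simply connected domains and applying the Proposition to their ground states, we obtain
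$$ \lambda_1(\Omega) \cdot \inrad(\Omega)^2 \geq \frac{2}{\pi} = 0.636\dots$$
for every simply connected planar domain of finite inradius. The best earlier bound that we know of is $0.619\dots$, due to Ba\~nuelos \& Carroll \cite{ban} (see also \cite{bianchi}).

\subsection{Rougher solutions} The theorems remain true for weak solutions $u \in H^1_0(\Omega)$ of $-\Delta u = Vu$ with $V$ bounded, without assuming continuity up to the boundary. Such solutions are continuous inside $\Omega$, and only the subharmonicity of $f+q$ in the Lemma needs a different justification.

Let $G = D$ in the case of Theorem 1 and $G = \Omega$ in the case of Theorem 2. In both cases, $f$ is a limit in $H^1(B)$ of functions in $C_c^\infty(G)$. For Theorem 1, this follows by approximating $u_+$ in $H^1$ and almost everywhere by uniformly bounded functions in $C_c^\infty(\Omega)$, and then using dominated convergence and the conformal invariance of the Dirichlet integral. Thus, for $0 \leq \psi \in C_c^\infty(B)$ and $\eta_\delta = \min\{f/\delta, 1\}$, the product $\psi \eta_\delta$ is an admissible test function for the equation in $G \cap B$. It vanishes where $f=0$, and $\nabla f \cdot \nabla \eta_\delta \geq 0$, so
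$$ \int \eta_\delta \nabla f \cdot \nabla \psi \leq \int \nabla f \cdot \nabla (\psi \eta_\delta) \leq A \int \psi.$$
Letting $\delta \downarrow 0$ shows that $\Delta (f+q) \geq 0$ in the sense of distributions in $B$. As $f$ is continuous near $p$, the mean value inequality holds at $p$, and the proofs conclude as before.

\end{document}
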